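# Exact convergence domain of the perturbative QCD expansions based on conformal mapping of the Borel plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal mapping of the Borel plane replaces the divergent perturbation series for hadronic $\tau$ decay by expansions in nonpower functions of the coupling. Their convergence has so far rested on a sufficient condition whose hypothesis was tested numerically. We determine the convergence domain exactly, up to its boundary, for a class of Borel transforms that allows infinitely many renormalons, and prove that the sum is the principal value Borel sum. For any finite sum of renormalons, any polynomial weight and running with up to five loops, the contour-improved (CI) expansion of a spectral moment converges at every positive coupling. The fixed-order (FO) expansion converges to the same value below a critical coupling, which we express through the Landau singularity, and diverges above it. This coupling never exceeds $\alpha_s=2/9$, so the FO expansion diverges at the $\tau$ mass, contrary to earlier numerical indications. For the complete large-$\beta_0$ Adler function the CI and FO thresholds are $\alpha_s\simeq0.384$ and $0.208$.

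## I. INTRODUCTION

The extraction of $\alpha_s$ from hadronic $\tau$ decay relies on integrals of the Adler function along a circle in the complex energy plane [1]. These can be evaluated in fixed-order (FO) or contour-improved (CI) perturbation theory, with noticeably different results [2,3]. The underlying series diverges because of renormalons [4], and the difference has been traced to the infrared ones [5–7].

One way of treating the divergence was introduced by Caprini and Fischer [8]. The Borel transform is expanded in the variable that maps the cut Borel plane onto a disk, and the Laplace-Borel integral is taken term by term with the principal value (PV) prescription. Convergence was first examined in [9], and CI and FO versions were applied to $\tau$ decay in [10].

The most complete analysis known to us is that of Caprini [11], used later in [12]. It states that if the coefficients grow at most like $e^{c\sqrt n}$, the series converges when

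$$\mathrm{Re}\,[2^{3/4}(1\pm i)a^{-1/2}]>c,\qquad a=\beta_0\alpha_s/\pi. \tag{1.1}$$

Apart from the example of a simple pole, the constant $c$ was estimated numerically. The value $c=1$ was adopted for the Adler function with finitely many renormalons. For the FO moments, calculations up to $n=35$ suggested $c=3$, which would imply convergence at $\alpha_s(m_\tau^2)=0.32$.

In the present paper we calculate $c$ exactly, prove divergence when either inequality in (1.1) is reversed, and identify the sum. For finitely many renormalons, the Adler function has $c=0$, while the FO moments have $c\ge2^{5/4}\sqrt\pi\simeq4.22$ for every polynomial weight. The conclusion of [11] is thereby strengthened for the CI expansion and reversed for the FO expansion.

Several ingredients have precedents. The convergence of conformal approximants to Borel summable series is discussed in [13], and parabolic convergence domains are familiar from Laguerre series [14]. The Landau singularity is known to limit the expansion of the CI contour integrals in powers of $\alpha_s$ [2,15].

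Sections II and III fix the notation and the assumptions. In Sec. IV we derive the convergence domain, and in Sec. V we apply the result to the CI and FO moments. Section VI gives our conclusions.

## II. ADLER FUNCTION AND MOMENTS

We use the inverse coupling $t=1/a=4\pi/(9\alpha_s)$. Writing the $\ell$-loop equation for $a_s=\alpha_s/\pi$ as $da_s/d\ln\mu^2=-\sum_{k=0}^{\ell-1}\beta_ka_s^{k+2}$, with $\beta_0=9/4$, we have

$$\frac{dt}{dL}=f(t)\equiv1+\sum_{k=1}^{\ell-1}\frac{\lambda_k}{t^k},\qquad \lambda_k=\frac{\beta_k}{\beta_0^{k+1}},\qquad L(t)=\int_0^t\frac{dt'}{f(t')}. \tag{2.1}$$

Here $L=\ln(\mu^2/\Lambda^2)$, and $\Lambda$ is the position of the Landau singularity. The number of loops is arbitrary, provided that

$$\lambda_k\ge0,\qquad \sum_{k\ge2}\lambda_k\pi^{1-k}\le\lambda_1<\frac\pi2. \tag{2.2}$$

These conditions imply $\varepsilon_0\equiv\sum_{k\ge1}\lambda_k\pi^{-k}<1$. For three flavors in the $\overline{\rm MS}$ scheme, $\lambda_1,\dots,\lambda_4\simeq0.790,\ 0.883,\ 1.843,\ 2.208$ [16]. The sum in (2.2) is then at most $0.54$, so (2.2) holds for $\ell=1,\dots,5$.

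The reduced Adler function and its Borel transform have the expansions

$$\beta_0\widehat D\sim\sum_{n\ge0}\frac{n!\,b_n}{t^{n+1}},\qquad B(u)=\sum_{n\ge0}b_nu^n, \tag{2.3}$$

with real $b_n$ and $t$ taken at $\mu^2=-s$. As in [8–12], $B$ is assumed holomorphic in the plane $\Omega$ cut along $u\le-1$ and $u\ge2$. The lateral and PV Borel sums are

$$F^\pm(t)=\int_0^{\infty e^{\pm i\phi}}e^{-tu}B(u)\,du,\qquad F=\tfrac12(F^++F^-), \tag{2.4}$$

where $0<\phi<\pi$. Under the growth condition of Sec. III, different values of $\phi$ give analytic continuations of the same function. If $B$ is exponentially bounded away from a narrow strip around the real axis, Cauchy's theorem identifies (2.4) at large $t$ with the usual integrals above and below the cut.

Two examples will be treated in detail. The first is a nonzero finite sum of renormalons,

$$B(u)=\sum_jr_j\,(1-u/p_j)^{-\delta_j},\qquad p_j\ge2\ \text{ or }\ p_j\le-1, \tag{2.5}$$

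with real $r_j$ and $\delta_j$. This includes polynomial terms and the models of [3,11]. The second is the large-$\beta_0$ result in the $\overline{\rm MS}$ scheme [17],

$$B(u)=\frac{32}{3}\,\frac{e^{5u/3}}{2-u}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2}. \tag{2.6}$$

A moment is specified by a nonzero real polynomial $\omega(s/s_0)$. We put $-s=s_0e^{i\theta}$ and $W(\theta)=\omega(-e^{i\theta})$. If $t$ is the inverse coupling at $s_0$, its value on the circle is the solution $T_\theta(t)$ of $\partial_\theta T=if(T)$ with $T_0=t$. Omitting the overall factor $1/\beta_0$, the Borel sums of the moment are

$$M^\pm(t)=\frac1{2\pi}\int_{-\pi}^{\pi}W(\theta)\,F^\pm(T_\theta(t))\,d\theta,\qquad M=\tfrac12(M^++M^-). \tag{2.7}$$

The FO series is obtained by inserting the formal series (2.3) for $F^\pm$ and expanding in $1/t$. Its coefficients are real. We denote its Borel transform, defined as in (2.3), by $B_M$.

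## III. EXPANSIONS IN THE CONFORMAL VARIABLE

The mapping of $\Omega$ onto the unit disk and its inverse are [8]

$$w=\frac{\sqrt{1+u}-\sqrt{1-u/2}}{\sqrt{1+u}+\sqrt{1-u/2}},\qquad \frac1u=\frac38\Big(w+\frac1w\Big)-\frac14. \tag{3.1}$$

Infinity in the upper half-plane is mapped to $\zeta=e^{i\vartheta_0}$, where $\cos\vartheta_0=1/3$ and $\sin\vartheta_0=2\sqrt2/3$. Write $w=\rho e^{i\vartheta}$ and $u=|u|e^{i\phi}$. The imaginary part of the second relation in (3.1) gives, uniformly in $\phi$,

$$1-\rho=\frac{\sqrt2\,|\sin\phi|}{|u|}\,[1+o(1)],\qquad |u|\to\infty. \tag{3.2}$$

We call $B$ *admissible* if it is holomorphic in $\Omega$, has real Taylor coefficients, and satisfies

$$\ln|B(u)|\le A\sqrt{\frac{1+|u|}{1-\rho}} \tag{3.3}$$

for some constant $A$. By (3.2), an admissible function is of exponential type in every closed sector of the upper half-plane that avoids the real directions.

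Since $(1+|u|)(1-\rho)$ is bounded, (3.3) holds whenever $|B|\le Ce^{C|u|}(1-\rho)^{-C}$. For $p$ on a cut, with image $w_p$ on the unit circle,

$$1-\frac up=\frac{(w-w_p)(w-w_p^*)}{(w-\zeta)(w-\zeta^*)},\qquad\text{so}\qquad \Big|1-\frac up\Big|^{\pm1}\le\frac4{(1-\rho)^2}.$$

Hence (2.5) is admissible. So is (2.6), because $k^2-(1-u)^2=(k^2-1)\big(1+\frac u{k-1}\big)\big(1-\frac u{k+1}\big)$.

We allow any of the softening factors of [11]: $S=1$, $S=(1+u)^{\gamma_1}(1-u/2)^{\gamma_2}$ or $S=(1+w)^{2\gamma_1}(1-w)^{2\gamma_2}$. In each case $S$ is admissible, and $S=\text{const}\cdot u^\gamma[1+O(1/u)]$ in the upper half-plane, with $\gamma$ real. The modified expansion is

$$\sum_{n\ge0}c_nI_n(t),\qquad I_n=\tfrac12(I_n^++I_n^-), \tag{3.4}$$

where

$$G\equiv SB=\sum_{n\ge0}c_nw^n,\qquad I_n^\pm(t)=\int_0^{\infty e^{\pm i\phi}}\frac{w^ne^{-tu}}{S(u)}\,du. \tag{3.5}$$

For $\mathrm{Re}\,t>0$, the $I_n$ are the PV functions of [11].

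The CI expansion of a moment is

$$\sum_{n\ge0}\frac{c_n}{2\pi}\int_{-\pi}^{\pi}W(\theta)\,I_n(T_\theta(t))\,d\theta. \tag{3.6}$$

The FO expansion is (3.4) with $B$ replaced by $B_M$. It is called the general FO expansion in [11].

## IV. CONVERGENCE DOMAIN OF THE MODIFIED EXPANSIONS

In this section $B$ is any admissible function. We put $\kappa=2^{3/4}$ and

$$P(t)=|t|-\mathrm{Im}\,t=2\big(\mathrm{Re}\sqrt{it}\,\big)^2=\max_{0\le\phi\le\pi}2\sin\phi\;\mathrm{Re}(te^{i\phi}). \tag{4.1}$$

The last equality follows from $2\sin\phi\,\mathrm{Re}(te^{i\phi})=\mathrm{Im}(te^{2i\phi})-\mathrm{Im}\,t$. For $r>0$, the region $P(t)>r$ is the exterior of a parabola with focus at the origin. It is simply connected.

### A. Large-order behavior of the expansion functions

The relevant saddle point was located in [9,11]. We need a uniform estimate, together with a bound on the integral of the modulus.

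Let $t$ lie in a compact subset of $P(t)>0$, and set

$$X=2^{1/4}\sqrt{int},\qquad u_0=X/t.$$

Then $2\,\mathrm{Re}X=\kappa\sqrt{nP(t)}$. The angle $\arg u_0$ lies in $(0,\pi)$ and realizes the maximum in (4.1). We integrate along the ray $u=u_0x$, $x>0$. From (3.1),

$$\ln w=i\vartheta_0-\frac{i\sqrt2}{u}-\frac{i}{2\sqrt2\,u^2}+O(u^{-3}). \tag{4.2}$$

Since $|w|<1$ at finite points of these rays, (4.2) shows that $|w|\le\exp[-b/(1+|u|)]$ on them, for some $b>0$. Also $|u_0|=O(\sqrt n)$ and $|e^{-tu}|\le1$. We can therefore fix $\delta\in(0,1)$ so small that the range $x\le\delta$ contributes $O(e^{-3\mathrm{Re}X})$.

For $x\ge\delta$, (4.2) gives uniformly

$$\frac{w^ne^{-tu}}{S(u)}=\frac{\zeta^nx^{-\gamma}}{S(u_0)}\exp\Big[-X\Big(x+\frac1x\Big)-\frac t{4x^2}\Big]\big[1+O(n^{-1/2})\big].$$

The function $x+1/x$ has a unique nondegenerate minimum at $x=1$, and $\arg X$ stays away from $\pm\pi/2$. Laplace's method thus applies to the integrand and to its modulus, and yields

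$$I_n^+(t)=\zeta^n\frac{u_0}{S(u_0)}\sqrt{\frac\pi X}\;e^{-2X-t/4}\,[1+o(1)], \tag{4.3}$$

$$\int\Big|\frac{w^ne^{-tu}}{S(u)}\Big|\,|du|\le Cn^{1/4-\gamma/2}e^{-\kappa\sqrt{nP(t)}}. \tag{4.4}$$

Both hold uniformly on the compact set. The estimates for $I_n^-$ follow from $I_n^-(t)=I_n^+(t^*)^*$.

### B. Growth of the coefficients

For any function $G=\sum c_nw^n$ holomorphic in the unit disk, define

$$c(G)=\limsup_{n\to\infty}\frac{\ln^+|c_n|}{\sqrt n},\qquad q(G)=\limsup_{\rho\to1}\,(1-\rho)\ln^+\|G\|_\rho.$$

Here $\ln^+=\max(\ln,0)$, and $\|G\|_\rho$ is either the maximum or the root mean square of $|G|$ on $|w|=\rho$. With either choice one has the classical relation

$$q=c^2/4. \tag{4.5}$$

Indeed, for $c'>c$ the sum $\sum|c_n|e^{-c'\sqrt n}$ is finite, and $e^{c'\sqrt n}\rho^n\le\exp[c'^2/(4(1-\rho))]$. This gives $q\le c^2/4$. Conversely, for $q'>q$ we use $|c_n|\le\rho^{-n}\|G\|_\rho$ at $1-\rho=\sqrt{q'/n}$ and obtain $c\le2\sqrt{q'}$.

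We now introduce the indicator of $B$ and a critical value of $t$:

$$H(\phi)=\limsup_{r\to\infty}\frac{\ln|B(re^{i\phi})|}{r},\qquad t_c=\sup_{0<\phi<\pi}2\sin\phi\,\max\{H(\phi),0\}. \tag{4.6}$$

By (3.2) and (3.3), $H(\phi)\le C/\sqrt{\sin\phi}$, so $t_c$ is finite. The product $G=SB$ is admissible and has the same indicator. Applying (3.2) along rays, we find $q(G)\ge t_c/\sqrt2$.

For the opposite inequality, suppose $q(G)>0$. Take points $u_j$ with $\mathrm{Im}\,u_j\ge0$, $\rho_j\to1$ and $(1-\rho_j)\ln|G(u_j)|\to q(G)$. By (3.3), the products $(1+|u_j|)(1-\rho_j)$ stay away from zero. Hence $|u_j|\to\infty$, and by (3.2) a subsequence of the angles $\arg u_j$ tends to some $\phi\in(0,\pi)$.

The Phragmén-Lindelöf theorem [18], applied in two small sectors adjacent to this ray, gives $\limsup|u_j|^{-1}\ln|G(u_j)|\le H(\phi)$. Therefore $q(G)\le\sqrt2\sin\phi\,H(\phi)\le t_c/\sqrt2$. With (4.5), we conclude that

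$$c(G)=\kappa\sqrt{t_c}. \tag{4.7}$$

Thus the constant in (1.1) is determined by the growth of $B$ away from the real axis. It does not depend on the softening factor.

### C. Proof of convergence and of divergence

Let $P(t)>t_c$. By (4.4) and (4.7), summation and integration can be exchanged along the ray through $u_0$. On that ray $\mathrm{Re}(te^{i\phi})>H(\phi)$, by (4.1) and (4.6). Hence

$$\sum_nc_nI_n^+(t)=F^+(t),\qquad P(t)>t_c, \tag{4.8}$$

with absolute and locally uniform convergence. For $\mathrm{Re}\,t>0$ we put

$$Q(t)=\min\{P(t),P(t^*)\}=|t|-|\mathrm{Im}\,t|.$$

Then (3.4) converges to $F(t)$ when $Q(t)>t_c$.

For the converse we assume $t_c>0$ and show that

$$\limsup_{n\to\infty}\frac{\ln|c_nI_n(t)|}{\sqrt n}=\kappa\big(\sqrt{t_c}-\sqrt{Q(t)}\big). \tag{4.9}$$

If $t$ is not real, one of $I_n^\pm$ dominates the other, and (4.9) follows from (4.3) and (4.7). For real $t$, the function $I_n=\mathrm{Re}\,I_n^+$ oscillates with $n$. We must exclude that it is small whenever $c_n$ is large.

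Consider any sequence $J_n$ with $J_{n+1}/J_n\to\zeta$ and $n^{-1/2}\ln|J_n|\to-d$. Let $\psi_n=\arg J_n$, and let $E$ be the set of $n\ge n_0$ with $|\cos\psi_n|<1/4$. We have

$$|\sin(\psi_{n+1}-\psi_n)|\le|\cos\psi_n|+|\cos\psi_{n+1}|,$$

and the left side tends to $2\sqrt2/3$. For large $n_0$, therefore, $E$ contains no two consecutive integers.

Split $G=G_1+G_2$, where $G_2$ collects the powers with $n\in E$. The absence of consecutive powers gives $\int_0^{2\pi}|G_2|^2\cos\vartheta\,d\vartheta=0$ on each circle $|w|=\rho$. We obtain an elementary version of Ingham's gap inequality [19]:

$$\int_0^{2\pi}|G_2|^2d\vartheta=\int_0^{2\pi}(1-6\cos\vartheta)|G_2|^2d\vartheta\le7\int_{\cos\vartheta\le1/6}|G-G_1|^2d\vartheta.$$

The last arc stays away from $\zeta$ and $\zeta^*$. On it $u$ is bounded, and (3.3) gives $\ln|G|\le C(1-\rho)^{-1/2}$. It follows that $q(G_2)\le q(G_1)$, and then by (4.5) that $c(G_1)=c(G)$. The full growth of the coefficients is thus attained outside $E$, so

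$$\limsup_{n\to\infty}n^{-1/2}\ln|c_n\,\mathrm{Re}\,J_n|=\kappa\sqrt{t_c}-d. \tag{4.10}$$

The choice $J_n=I_n^+(t)$ proves (4.9). We have reached our first result.

*For admissible $B$ and $\mathrm{Re}\,t>0$, the expansion (3.4) converges absolutely to the PV Borel sum if*

$$|t|-|\mathrm{Im}\,t|>t_c, \tag{4.11}$$

*with $t_c$ given by (4.6). If $|t|-|\mathrm{Im}\,t|<t_c$, its terms are unbounded.*

In the domain (4.11), the remainder $R_N$ after $N$ terms satisfies

$$\limsup_{N\to\infty}N^{-1/2}\ln|R_N|\le-\kappa\big(\sqrt{Q(t)}-\sqrt{t_c}\big).$$

Equality holds if $t_c>0$, by (4.9), since each term is the difference of two remainders.

### D. Relation to the singularities of the Borel sum

We shall use Pólya's indicator theorem [18] in the following form for sectors. *If $F^+$ continues holomorphically to the half-plane $\mathrm{Re}(te^{i\phi})>x$, then $H(\phi)\le x$.*

To verify it, choose $0<\phi_1<\phi<\phi_2<\pi$, and take $A'>0$ larger than the type of $B$ between $\phi_1$ and $\phi_2$. Let $\Gamma$ be the boundary of the union of the two half-planes $\mathrm{Re}(te^{i\phi_j})>A'$. Then $F^+$ is bounded on $\Gamma$, and

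$$B(u)=\frac1{2\pi i}\int_\Gamma e^{tu}F^+(t)\,dt,\qquad \arg u=\phi.$$

This reduces to Cauchy's formula when (2.4), with the angle $\phi_j$, is inserted on the corresponding half-line of $\Gamma$. On both half-lines $\mathrm{Re}(te^{i\phi})\to-\infty$. The bounded part of $\Gamma$ where $\mathrm{Re}(te^{i\phi})>x+\epsilon$ can be replaced by a straight segment. This gives $|B(u)|\le Ce^{(x+\epsilon)|u|}$ for $|u|\ge1$, as required.

By (4.1), the region $P>r$ contains every half-plane $\mathrm{Re}(te^{i\phi})>r/(2\sin\phi)$. Holomorphy of $F^+$ in that region therefore implies $t_c\le r$. Together with (4.8), this proves

$$t_c=\min\{r\ge0:\ F^+\text{ continues holomorphically to }P(t)>r\}. \tag{4.12}$$

The continuation starts from large negative $\mathrm{Im}\,t$. For the series (3.4), the parabolas $P=r$ thus play the role that circles play for a power series.

## V. CRITICAL COUPLINGS OF THE CI AND FO EXPANSIONS

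### A. Running coupling in the complex plane

Let $\hat t(L)$, $L>0$, be the inverse of the function $L(t)$ in (2.1). The coupling $a=1/\hat t$ obeys $-da/dL=a^2f$, and $f$ is a polynomial in $a$ with nonnegative coefficients. By induction, $(-d/dL)^n\hat t\,'\ge0$ for all $n$. Bernstein's theorem [20] states that such a function is the Laplace transform of a positive measure. Using $\hat t(0)=0$ and $\hat t\,'(\infty)=1$, we obtain

$$\hat t(L)=L+\int_0^\infty(1-e^{-vL})\,d\nu(v),\qquad \nu\ge0,\quad\int\min(1,v)\,d\nu<\infty. \tag{5.1}$$

Hence $\hat t$ is holomorphic for $\mathrm{Re}\,L>0$ and continuous for $\mathrm{Re}\,L\ge0$. In this closed half-plane $\mathrm{Re}\,\hat t\ge\mathrm{Re}\,L$, and $\hat t/L\to1$ at infinity.

If $\mathrm{Re}\,\hat t(i\sigma)=0$, then $e^{-iv\sigma}=1$ almost everywhere with respect to $\nu$, so $\hat t(i\sigma)=i\sigma$. Thus $\hat t$ vanishes only at $L=0$, and by continuity it solves (2.1) on the rest of the imaginary axis.

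We show next that

$$\mathrm{Im}\,\hat t(i\pi)\ge\pi. \tag{5.2}$$

For $|t|\ge\pi$ we have $|f-1|\le\varepsilon_0<1$, so $L(t)$ continues from the real axis to the region $|t|\ge\pi$, $\mathrm{Re}\,t\ge0$. There the function $h=t(f-1)$ has $\mathrm{Re}\,h\ge0$, by (2.2). Consequently

$$\frac{\partial}{\partial\arg t}\,\mathrm{Im}[t-L(t)]=\mathrm{Re}\,\frac hf=\frac{\mathrm{Re}\,h+|h|^2\,\mathrm{Re}(1/t)}{|f|^2}\ge0.$$

It follows that $\mathrm{Im}\,t\ge\mathrm{Im}\,L(t)$ in the upper half $U$ of this region.

For large $\sigma$, the point $\hat t(i\sigma)$ lies in $U$, and $L(\hat t(i\sigma))=i\sigma$ by continuation from large real $L$. As $\sigma$ decreases, this identity persists while $\hat t(i\sigma)\in U$, and it gives $\mathrm{Im}\,\hat t(i\sigma)\ge\sigma$. Since also $\mathrm{Re}\,\hat t\ge0$, the curve cannot leave $U$ for $\sigma>\pi$. This proves (5.2).

Finally, consider the solutions of

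$$\frac{dy}{d\sigma}=-if(y). \tag{5.3}$$

They can cease to exist only by reaching $y=0$. Put $z=iy$ and $p=\mathrm{Re}\sqrt z$, so that $P(y)=2p^2$. If $P(y)\ge2\pi$, then $|z|\ge p^2\ge\pi$, and

$$2\frac{dp}{d\sigma}=\mathrm{Re}\,\frac f{\sqrt z}\ge\frac1{|z|}\Big(p-\sum_k\lambda_k|z|^{1/2-k}\Big)\ge\frac{p\,(1-\varepsilon_0)}{|z|}>0. \tag{5.4}$$

Once a solution has $P\ge2\pi$, it therefore exists for all larger $\sigma$, and $P$ increases along it. Moreover $\mathrm{Im}\,y\to-\infty$, because $\mathrm{Re}\,f\ge1-\varepsilon_0$.

### B. CI expansion

At large $u$ in the upper half-plane, the function (2.5) is a finite sum of real powers of $u$, each multiplied by a convergent series in $1/u$. Since $B\not\equiv0$, there is a leading power. Hence $H\equiv0$ and $t_c=0$.

For $t>0$, the arc $T_\theta(t)=\hat t(L(t)+i\theta)$ lies in the open right half-plane, by (5.1). The series (3.4) converges uniformly on it, which gives the second result.

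*For a finite sum of renormalons and any running that satisfies (2.2), the CI expansion converges to $M(t)$ at every positive coupling.*

### C. Borel transform of the FO series

To apply Sec. IV to the FO expansion, we must show that $B_M$ is admissible whenever $B$ is. We adapt the standard treatment of a change of variable in the Borel plane [21].

For $|t|\ge R$, with $R$ large, $T_\theta(t)=t+i\theta+\chi_\theta(t)$. The function $\chi_\theta$ is holomorphic, vanishes at infinity, and satisfies $|\chi_\theta|\le1$ for $|\theta|\le\pi$. Define

$$K_\theta(x,v)=\frac1{2\pi i}\oint_{|t|=R}e^{xt}\big(e^{-v\chi_\theta(t)}-1\big)\,dt.$$

This kernel is entire and bounded by $2Re^{R|x|+|v|}$. Its Laplace transform in $x$ is $e^{-v\chi_\theta(t)}-1$. We claim that

$$B_M(u)=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,W(\theta)\Big[e^{-i\theta u}B(u)+\int_0^uK_\theta(u-v,v)\,e^{-i\theta v}B(v)\,dv\Big]. \tag{5.5}$$

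By Fubini's theorem, the Laplace transform of the right side along a ray in the upper half-plane equals $M^+(t)$ when $\mathrm{Re}(te^{i\phi})$ is large. By Watson's lemma, the asymptotic series of $M^+$ is the FO series. The right side therefore has the Taylor coefficients of $B_M$, which proves (5.5). This agrees with the FO Borel representation of [5].

Since $\Omega$ is star-shaped, (5.5) is holomorphic in $\Omega$. It is bounded by $Ce^{C|u|}\max_{0\le x\le1}|B(xu)|$. Schwarz's lemma gives $|w(xu)|\le|w(u)|$, so $B_M$ satisfies (3.3).

We denote the critical value (4.6) of $B_M$ by $t_c^{\rm FO}$. Since $t_c$ and $t_c^{\rm FO}$ are finite, *for every admissible $B$ the CI and FO expansions converge to the same sum $M(t)$ at sufficiently small coupling.*

### D. Critical coupling of the FO expansion

The function $L(t)$ has a zero of order $\ell$ at the origin. Hence (5.3) has exactly $\ell$ solutions $y_j(\sigma)$, $\sigma>0$, that start from $y=0$. They are given locally by $L(y_j)=-i\sigma$. Define

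$$t_\Lambda=\max_jP(y_j(\pi)), \tag{5.6}$$

omitting any solution that returns to the origin at some $\sigma\le\pi$. This number depends only on the $\beta$ function. One of the solutions is $y_1(\sigma)=\hat t(-i\sigma)$, so (5.2) gives

$$t_\Lambda\ge P(y_1(\pi))\ge2\pi. \tag{5.7}$$

We shall prove that $t_c^{\rm FO}=t_\Lambda$ for every function (2.5).

*Upper bound.* The lateral sum of a single term $(1-u/p)^{-\delta}$ satisfies $tF'+(pt+1-\delta)F=p$. Hence $F^+$ is holomorphic on the whole Riemann surface of $\ln t$.

Let $P(t)>t_\Lambda$. For $\theta<0$, $T_\theta(t)$ stays away from zero by (5.4). If it reached zero at some $\theta_1\in(0,\pi]$, we would have $t=y_j(\theta_1)$ for some $j$. Then (5.4) would give $P(y_j(\pi))\ge P(t)>t_\Lambda$, contradicting (5.6).

So $T_\theta(t)$ exists and is nonzero on the simply connected set $\{P>t_\Lambda\}\times[-\pi,\pi]$, and it lifts to the surface of $\ln t$. The integral (2.7) then continues $M^+$ holomorphically to $P>t_\Lambda$. By (4.12), $t_c^{\rm FO}\le t_\Lambda$. For real $t>t_\Lambda$ the arc stays in the right half-plane, so the branch of $F^+$ is the one that appears in the CI sum.

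*Lower bound.* For the moment let $B$ be any admissible function. Take a solution $y=y_j$ with $P(y(\pi))\ge2\pi$, and suppose that

$$t_c^{\rm FO}<P(y(\pi)). \tag{5.8}$$

By (4.12) and (5.4), $m(\sigma)=M^+(y(\sigma))$ is analytic at every $\sigma\ge\pi$. The function $g(\sigma)=F^+(y(\sigma))$ is analytic for large $\sigma$. Since $T_\theta(y(\sigma))=y(\sigma-\theta)$, Eq. (2.7) reads, for large $x$,

$$2\pi\,m(x+\pi)=\int_x^{x+2\pi}W(x+\pi-\sigma)\,g(\sigma)\,d\sigma. \tag{5.9}$$

We show that $g$ continues analytically along the real axis through $\sigma=0$. Otherwise its maximal interval of analyticity is $(\sigma_1,\infty)$ with $\sigma_1\ge0$, and (5.9) holds for all $x>\sigma_1$.

Choose a small disk $\Delta$ centered at $\sigma_1$ in which $m(x+\pi)$ and $g(x+2\pi)$ are holomorphic, and a real point $\sigma_2>\sigma_1$ of $\Delta$. Moving the part of the integral above $\sigma_2$ to the left side of (5.9), we find

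$$\int_x^{\sigma_2}W(x+\pi-\sigma)\,g(\sigma)\,d\sigma=\Phi(x),$$

where $\Phi$ is holomorphic in $\Delta$. Let $k\ge0$ be the order of the zero of $W$ at $\theta=\pi$. Differentiating $k+1$ times gives

$$-W^{(k)}(\pi)\,g(x)+\int_x^{\sigma_2}W^{(k+1)}(x+\pi-\sigma)\,g(\sigma)\,d\sigma=\Phi^{(k+1)}(x). \tag{5.10}$$

This is a Volterra equation of the second kind with an entire kernel. Its solution is unique, and its iteration series converges locally uniformly in $\Delta$. Thus $g$ is holomorphic at $\sigma_1$, a contradiction.

The choice $y=y_1$ already gives a statement that needs no renormalon model.

*For every admissible $B$ one has $t_c^{\rm FO}\ge2\pi$, unless the lateral sum $F^+(\hat t(L))$ continues analytically along the whole negative imaginary $L$ axis, including the Landau point $L=0$.*

Now let $B$ have the form (2.5), and let $y$ realize the maximum in (5.6). Under (5.8), $g$ is holomorphic at zero. The branch of $F^+$ along $y$ then equals $g(iL(t))$, which is holomorphic at $t=0$. It follows that $F^+$ is single-valued and entire. By Sec. IV D this forces $H\equiv-\infty$, whereas $H\equiv0$. Therefore (5.8) is false, and we have the third result.

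*For every nonzero finite sum of renormalons, every nonzero polynomial weight, each softening factor and any running that satisfies (2.2),*

$$t_c^{\rm FO}=t_\Lambda,\qquad \alpha_s^{\rm FO}\equiv\frac{4\pi}{9\,t_\Lambda}\le\frac29. \tag{5.11}$$

*The FO expansion converges to the CI sum for $\alpha_s(s_0)<\alpha_s^{\rm FO}$. Its terms are unbounded for $\alpha_s(s_0)>\alpha_s^{\rm FO}$.*

At one loop $y_1(\pi)=-i\pi$, so $\alpha_s^{\rm FO}=2/9$.

At two loops $L(t)=t-\lambda_1\ln(1+t/\lambda_1)$, with $\lambda_1=64/81$. The second solution starts into the left half-plane and satisfies $|1+y/\lambda_1|=e^{\mathrm{Re}\,y/\lambda_1}$. It cannot meet the imaginary axis at $y\ne0$. Hence $|y|\le2\lambda_1$ and $P(y)\le4\lambda_1<2\pi$, so it does not contribute to the maximum (5.6). Therefore

$$t_\Lambda=|t_*|+\mathrm{Im}\,t_*,\qquad t_*=i\pi+\lambda_1\ln(1+t_*/\lambda_1). \tag{5.12}$$

The last equation defines a contraction of the quadrant $\mathrm{Re}\,t\ge0$, $\mathrm{Im}\,t\ge\pi$. Its root there is $t_*\simeq1.38+3.99i$, which gives $t_\Lambda\simeq8.21$ and $\alpha_s^{\rm FO}\simeq0.170$.

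By (4.7) and (5.7), the FO coefficients have $c\ge\kappa\sqrt{2\pi}\simeq4.22$. This covers $B=1/(2-u)$ and the three weights examined in [11]. The bound with $c=3$ inferred there does not persist at large $n$.

### E. Large-$\beta_0$ approximation

We finally treat the infinite sum (2.6), with one-loop running. For $x=1-u$, the sum over $k$ equals $[Z(-x)-Z(x)]/(4x)$, where

$$Z(x)=\sum_{k\ge2}\frac{(-1)^k}{(k+x)^2}=\frac14\Big[\psi'\Big(\frac{x+2}2\Big)-\psi'\Big(\frac{x+3}2\Big)\Big]=\frac1{2x^2}-\frac3{2x^3}+O(x^{-4}).$$

Here $\psi'$ is the trigamma function, and the expansion holds in closed sectors that exclude the negative axis. On every nonreal ray, therefore, $B(u)\sim-8u^{-5}e^{5u/3}$. This gives

$$H(\phi)=\tfrac53\cos\phi,\qquad t_c=\tfrac53,\qquad c\simeq2.17. \tag{5.13}$$

The statement in [9] that the large-$\beta_0$ coefficients have $c=0$ is thus correct in the $V$ scheme, where the exponential is absent, but not in $\overline{\rm MS}$.

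The terms of the CI expansion are $c_n\mathrm{Re}\,J_n$, with $J_n=\frac1{2\pi}\int W(\theta)I_n^+(t+i\theta)\,d\theta$. Since $\partial_\theta P(t+i\theta)<0$, the endpoint $\theta=\pi$ dominates. Substituting $\theta=\pi-v/\sqrt n$ and using (4.3), we obtain by dominated convergence

$$J_n=Cn^{-(k+1)/2}I_n^+(t+i\pi)\,[1+o(1)],\qquad C\ne0,$$

with $k$ as in (5.10). By (4.8) and (4.10), the CI expansion converges for

$$\sqrt{t^2+\pi^2}-\pi>\tfrac53, \tag{5.14}$$

and diverges if the inequality is reversed. The threshold is $\alpha_s\simeq0.384$.

For $\omega(x)=\sum_j\omega_jx^j$, Eq. (5.5) reduces at one loop to the known relation

$$B_M(u)=\frac{\sin\pi u}\pi\sum_j\frac{\omega_j}{u-j}\;B(u). \tag{5.15}$$

The indicator is $\frac53\cos\phi+\pi\sin\phi$, and (4.6) gives

$$t_c^{\rm FO}=\pi+\sqrt{\pi^2+25/9},\qquad\alpha_s^{\rm FO}\simeq0.208. \tag{5.16}$$

A change of scale to $\mu^2=e^\xi s_0$ replaces $t$ by $t+\xi$ and $5/3$ by $5/3+\xi$. By (5.16), convergence then requires $t>\pi+5/3$, whatever the real number $\xi$. For $\alpha_s(s_0)\ge0.291$, no choice of scale makes the FO expansion converge.

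Reference [11] also considers, under the name FO, a one-loop expansion in which the factor multiplying $B$ in (5.15) is left unexpanded. That factor equals $\frac1{2\pi}\int W(\theta)e^{-i\theta u}d\theta$. This expansion therefore coincides term by term with the CI expansion (3.6), and converges with it.

## VI. SUMMARY AND CONCLUSIONS

We have replaced the sufficient condition of [9,11] by the exact criterion (4.11) and identified the sum with the PV Borel sum. The critical value can be read from the growth of the Borel transform, Eq. (4.6), or from the singularities of its lateral sum, Eq. (4.12). For the spectral moments, the critical values of $\alpha_s(s_0)$ are the same for all polynomial weights:

| Borel transform | Running | CI | FO |
|---|---|---|---|
| Finite sum (2.5) | one loop | $\infty$ | $2/9$ |
| Finite sum (2.5) | two loops | $\infty$ | $0.170$ |
| Finite sum (2.5) | three to five loops | $\infty$ | $4\pi/(9t_\Lambda)\le2/9$ |
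| Large $\beta_0$, Eq. (2.6) | one loop | $0.384$ | $0.208$ |

At $\alpha_s(m_\tau^2)=0.32$, the CI expansion converges and the FO expansion diverges in every case listed. This gives a mathematical reason for the preference for the CI version expressed in [11,12].

The mapping can even destroy convergence in the FO case. For $B=1/(2-u)$, one-loop running and the kinematic weight, the ordinary FO power series converges for $\alpha_s<4/9$ [7], while its mapped version diverges above $2/9$. The divergence is slow. At $\alpha_s=0.32$, Eq. (4.9) gives terms whose envelope grows like $e^{0.70\sqrt n}$, up to slower factors. There is thus no conflict with the moderate behavior found at finite orders in [10,11].

We have not decided the behavior exactly at the critical coupling. For the Adler function of full QCD, the holomorphy of the Borel transform in $\Omega$ and the bound (3.3) remain assumptions. Under them, both expansions converge to the same value at small coupling. The FO expansion then diverges for $\alpha_s>2/9$ whenever the lateral Borel sum has a Landau singularity in the sense of Sec. V D.
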